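# A SHORT PROOF OF GAUSSIAN FLUCTUATIONS FOR NON-HERMITIAN RANDOM MATRICES

Claude

*Autonomous unpublished manuscript*

Let $M$ be an $N\times N$ matrix with independent identically distributed complex entries, scaled so that its eigenvalues $\lambda_1,\dots,\lambda_N$ fill the unit disk as $N\to\infty$. Rider and Silverstein [*Ann. Probab.* **34** (2006) 2118–2143] proved that $\sum_j f(\lambda_j)-Nf(0)$ is asymptotically Gaussian when $f$ is analytic near the disk of radius four. This note gives a short, elementary proof of their theorem and of its companion for the resolvent. One count of row indices identifies the limit of the traces $\operatorname{tr}M^k$. One deterministic inequality, together with a known bound on the coefficients of $\det(I-wM)$, excludes outlying eigenvalues and controls all high powers at once. The radius four drops to one, no density is needed, and the entries within a row may be dependent.

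## 1. Introduction

According to the circular law [1, 15], the eigenvalues of a large matrix with independent identically distributed entries of mean zero and variance $1/N$ are spread uniformly over the unit disk $\mathbb U$. The fluctuations about this law are measured by the linear statistics

$$
X_N(f)=\sum_{j=1}^N f(\lambda_j).
$$

For analytic $f$, Rider and Silverstein [14] showed that $X_N(f)-Nf(0)$ has a Gaussian limit, with no normalization. Their proof applies a martingale central limit theorem to the resolvent, and relies on Geman's estimates for the norm and the spectral radius. O'Rourke and Renfrew [13] extended the result to real and elliptic matrices. Nourdin and Peccati [12] treated polynomial $f$ and real entries by Wiener chaos methods. Cipolloni, Erdős and Schröder [6] reached nonanalytic $f$ by means of local laws. The shortest route to the theorem of [14] known to us is that of Bordenave, Chafaï and García-Zelada [5], with which we compare below.

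Write $M=N^{-1/2}(x_{ij})_{1\le i,j\le N}$. In [14] the $x_{ij}$ are independent copies of a complex variable $x$ with a bounded density, with $E[x]=E[x^2]=0$ and $E|x|^2=1$, and with $E|x|^p\le p^{\alpha p}$ for $p>2$ and some $\alpha>0$. We use only the following consequences of those assumptions:

$$
\begin{aligned}
&\text{(i) the rows of } M \text{ are independent;}\\
&\text{(ii) } E[x_{ij}]=0,\quad E[x_{ij}x_{il}]=0,\quad E[x_{ij}\overline{x_{il}}]=\delta_{jl}\quad\text{for all } i,j,l;\\
&\text{(iii) for each } p,\ E|x_{ij}|^p \text{ is bounded uniformly in } i,j,N.
\end{aligned}
\tag{1.1}
$$

The two theorems below therefore contain Theorems 1.1 and 1.2 of [14].

**Theorem 1.1.** *Assume* (1.1). *Let $f_1,\dots,f_d$ be Borel functions on $\mathbb C$ which are analytic in a neighborhood of the disk $|z|\le1$. As $N\to\infty$, the vector*

$$
\big(X_N(f_1)-Nf_1(0),\ \dots,\ X_N(f_d)-Nf_d(0)\big)
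\tag{1.2}
$$

*converges in distribution to the centered complex Gaussian vector $(X(f_1),\dots,X(f_d))$ for which*

$$
E\big[X(f_\ell)\overline{X(f_m)}\big]=\frac1\pi\int_{\mathbb U}f_\ell'(z)\overline{f_m'(z)}\,d^2z,
\qquad E[X(f_\ell)X(f_m)]=0.
\tag{1.3}
$$

**Theorem 1.2.** *Assume* (1.1), *and let $\mathcal C$ be a contour, or any compact set, in $\{|z|>1\}$. The processes*

$$
\mathfrak G_N(z)=\operatorname{tr}(z-M)^{-1}-Nz^{-1},\qquad z\in\mathcal C,
$$

*are tight in the space $C(\mathcal C)$ of continuous functions. They converge weakly there to the centered complex Gaussian process $\mathfrak G$ for which*

$$
E\big[\mathfrak G(z)\overline{\mathfrak G(w)}\big]=(1-z\bar w)^{-2},
\qquad E[\mathfrak G(z)\mathfrak G(w)]=0.
\tag{1.4}
$$

We set $\mathfrak G_N=0$ if an eigenvalue lies on $\mathcal C$, an event whose probability will be seen to tend to zero.

The paper [5] proves that $\det(I-wM)$ converges in law as a random analytic function on the unit disk, and explains how central limit theorems of the above kind follow. Its result is for independent identically distributed entries, but needs only two moments and allows $E[x^2]\ne0$; we do not recover that generality. The same scheme has since been used for variance profiles [9] and for self-normalized rows [8]. We take two things from it. One is the plan of computing only traces of fixed powers. The other is the second moment bound of Lemma 2.2, which [5] attributes to Basak and Zeitouni [2].

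Under the assumptions of [14], the truncation step of [5] is unnecessary, and we do not count its absence as a simplification. The simplifications lie in the two remaining parts of the argument.

*Fixed powers.* In [5] each trace is split into a sum over simple cycles and a remainder. The first part is handled by classifying multigraphs (Lemma 3.4 there), and the second by a separate analysis (Lemma 3.5 there). We also count how often each row is used, but we apply the count to an unsplit product of traces, encoded by a permutation as is customary for Gaussian matrices. Condition (1.1.ii) then removes self-intersections automatically. The surviving terms are the conjugations of one permutation to another, and their number is the Gaussian moment familiar from the work of Diaconis and Shahshahani [7] on unitary matrices.

*High powers.* The route through [5] proves tightness in a space of analytic functions and identifies the subsequential limits from their coefficients. It then deduces the absence of outliers from the nonvanishing of the limit, and returns to linear statistics by logarithmic differentiation and Cauchy's formula. All of this is replaced here by Lemma 3.2, an inequality valid for every matrix. Its proof multiplies $\det(I-wM)$ by the exponential factor used in Weierstrass products. No limit theorem for the determinant is needed.

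The next section reduces both theorems to two statements about traces, which are proved in Section 3. A brief Appendix proves Lemma 2.2, so that no result from random matrix theory is assumed. Section 4, which is not needed for the theorems, shows that one may also center at the mean.

## 2. Outline and preliminary facts

Put

$$
t_k=\operatorname{tr}M^k=\sum_{j=1}^N\lambda_j^k,\qquad \Lambda_N=\max_j|\lambda_j|.
$$

The two theorems are proved together.

- For Theorem 1.1, let $Y_N$ be the vector (1.2), an element of $B=\mathbb C^d$. Let $c_k\in B$ be the $k$th Taylor coefficient of $(f_1,\dots,f_d)$ at zero. Fix $R>1$ such that every $f_\ell$ is analytic near $|z|\le R$.
- For Theorem 1.2, let $Y_N=\mathfrak G_N$, an element of $B=C(\mathcal C)$. Let $c_k\in B$ be the function $z^{-k-1}$. Fix $R>1$ such that $\mathcal C\subset\{|z|>R\}$.

In both cases there is a constant $C$ with

$$
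\|c_k\|_B\le \frac{C}{kR^{k}}\quad(k\ge1),
\qquad\text{and}\qquad
Y_N=\sum_{k\ge1}t_kc_k\quad\text{on }\{\Lambda_N<R\}.
\tag{2.1}
$$

Let $Z_1,Z_2,\dots$ be independent standard complex Gaussians, so that $E[Z_k^a\overline{Z_k}^{\,b}]=\delta_{ab}\,a!$. By the bound in (2.1), the series

$$
Y=\sum_{k\ge1}\sqrt k\,Z_kc_k
$$

converges absolutely in $B$, almost surely. Its sum is the Gaussian limit named in the theorems. Indeed, the covariances without a conjugate vanish, while (1.3) and (1.4) follow from

$$
\frac1\pi\int_{\mathbb U}(z^k)'\,\overline{(z^l)'}\,d^2z=k\,\delta_{kl},
\qquad
\sum_{k\ge1}k(z\bar w)^{-k-1}=(1-z\bar w)^{-2}.
$$

A weakly convergent sequence in a separable Banach space is tight, so it remains only to show that $Y_N\Rightarrow Y$. We use the standard approximation lemma.

**Lemma 2.1** (Theorem 3.2 of [4]). *Consider random elements of a separable Banach space $B$. Suppose that $Y_{N,K}\Rightarrow Y^{(K)}$ as $N\to\infty$ for each $K$, that $Y^{(K)}\Rightarrow Y$ as $K\to\infty$, and that*

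$$
\lim_{K\to\infty}\limsup_{N\to\infty}P\big(\|Y_N-Y_{N,K}\|_B>\varepsilon\big)=0
\quad\text{for every }\varepsilon>0.
$$

*Then $Y_N\Rightarrow Y$.*

Take $Y_{N,K}=\sum_{k\le K}t_kc_k$ and $Y^{(K)}=\sum_{k\le K}\sqrt k\,Z_kc_k$. In view of (2.1), both theorems follow once we know that, for each $K$,

$$
(t_1,t_2,\dots,t_K)\Rightarrow(Z_1,\sqrt2\,Z_2,\dots,\sqrt K\,Z_K),
\tag{2.2}
$$

and that, for each $\varepsilon>0$,

$$
\lim_{K\to\infty}\limsup_{N\to\infty}
P\Big(\Lambda_N\ge R\ \text{ or }\ \sum_{k>K}\frac{|t_k|}{kR^k}>\varepsilon\Big)=0.
\tag{2.3}
$$

Finally, for a power series $g(w)=\sum_k g_kw^k$ and $r>0$, write

$$
\|g\|_r=\sum_{k\ge0}|g_k|r^k.
$$

This norm dominates $|g|$ on the disk $|w|\le r$. It satisfies $\|gh\|_r\le\|g\|_r\|h\|_r$, and hence $\|e^g\|_r\le e^{\|g\|_r}$. The following estimate is proved in the Appendix.

**Lemma 2.2** ([2, 5]). *Let $q(w)=\det(I-wM)$. For $0<r<1$ and every $N$,*

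$$
E\|q\|_r\le(1-r)^{-1}.
$$

## 3. Convergence of the trace series

### 3.1. Finitely many traces

By the method of moments and the Cramér–Wold device ([3], Theorems 30.2 and 29.4), random vectors converge in distribution to a Gaussian vector if all their mixed moments converge to its moments. Thus (2.2) is a consequence of the next lemma.

**Lemma 3.1.** *For fixed nonnegative integers $a_1,\dots,a_K$ and $b_1,\dots,b_K$,*

$$
E\prod_{k=1}^K t_k^{a_k}\,\overline{t_k}^{\,b_k}
=\prod_{k=1}^K\delta_{a_kb_k}\,k^{a_k}a_k!+O(N^{-1/2}).
\tag{3.1}
$$

*Proof.* Write $[m]=\{1,\dots,m\}$. Choose a permutation $\sigma$ of $[m]$ with $a_k$ cycles of length $k$, and a permutation $\tau$ of $[n]$ with $b_k$ cycles of length $k$, where $m=\sum ka_k$ and $n=\sum kb_k$. The left side of (3.1) equals

$$
N^{-(m+n)/2}\sum_{i:[m]\to[N]}\ \sum_{j:[n]\to[N]}
E\Big[\prod_{u\in[m]}x_{i(u),\,i(\sigma u)}\prod_{v\in[n]}\overline{x_{j(v),\,j(\tau v)}}\Big].
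$$

The expectations are uniformly bounded, by (1.1.iii) and Hölder's inequality. Each one factors over the rows, and vanishes if some row is used exactly once. The rows used are the values of $i$ and $j$. The pairs $(i,j)$ that use fewer than $(m+n)/2$ rows number $O(N^{(m+n-1)/2})$, and so contribute $O(N^{-1/2})$.

In every other nonzero term, each row that appears is used exactly twice. By (1.1.ii), it must be used once by $i$ and once by $j$. Hence $m=n$, the map $j$ is injective, and $i=j\circ\pi$ for a unique permutation $\pi$ of $[m]$. By (1.1.ii) again, row $i(u)$ contributes the factor $1$ if $j(\pi\sigma u)=j(\tau\pi u)$, and $0$ otherwise. The expectation is therefore the indicator of $\pi\sigma=\tau\pi$, and these terms add up to

$$
\frac{N(N-1)\cdots(N-m+1)}{N^m}\ \#\{\pi:\pi\sigma\pi^{-1}=\tau\}.
$$

No such $\pi$ exists unless $a_k=b_k$ for all $k$. In that case $\pi$ is specified by matching the $k$-cycles of $\sigma$ with those of $\tau$, in $a_k!$ ways, and choosing one of $k$ rotations for each matched pair. This gives (3.1). $\square$

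### 3.2. Tail estimate

The next lemma involves no probability. As before $q(w)=\det(I-wM)$, and we put

$$
L_K(w)=\sum_{k=1}^K\frac{t_k}{k}w^k.
$$

**Lemma 3.2.** *Let $M$ be any complex $N\times N$ matrix, and let $0<r<1$ and $K\ge1$. If*

$$
\delta:=r^{K+1}\,\|q\|_r\,e^{\|L_K\|_r}\le\tfrac12,
$$

*then*

$$
\Lambda_N<r^{-2}\qquad\text{and}\qquad\sum_{k>K}\frac{|t_k|}{k}\,r^{2k}\le2\delta.
$$

*Proof.* Consider the entire function $h=1-qe^{L_K}$. For small $w$ we have $q(w)=\prod_j(1-\lambda_jw)=\exp(-\sum_{k\ge1}t_kw^k/k)$, and so

$$
1-h(w)=\exp\Big(-\sum_{k>K}\frac{t_k}{k}w^k\Big).
\tag{3.2}
$$

Thus $h$ has no terms of degree at most $K$, and its other terms are those of $-qe^{L_K}$. Consequently

$$
\|h\|_{r^2}\le r^{K+1}\|h\|_r\le r^{K+1}\|qe^{L_K}\|_r\le\delta.
$$

In particular $qe^{L_K}=1-h$ has no zero in $|w|\le r^2$, which says that $\Lambda_N<r^{-2}$. Taking logarithms in (3.2) gives the identity of power series

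$$
\sum_{k>K}\frac{t_k}{k}w^k=\sum_{p\ge1}\frac{h(w)^p}{p}.
$$

The norm $\|\cdot\|_{r^2}$ of the right side is at most $\sum_{p\ge1}\delta^p\le2\delta$. $\square$

*Proof of* (2.3). Take $r=R^{-1/2}$. Lemma 3.1 gives $E|t_k|^2\to k$, so for every $K$,

$$
\limsup_{N\to\infty}E\|L_K\|_r\le\sum_{k\le K}\frac{r^k}{\sqrt k}\le\frac1{1-r}.
$$

By Lemma 2.2, the same bound holds for $E\|q\|_r$. Markov's inequality now yields

$$
\limsup_{N\to\infty}P\big(\|q\|_r>\sqrt K\ \text{ or }\ \|L_K\|_r>\sqrt K\big)\le\frac{2}{(1-r)\sqrt K}.
$$

Off this event $\delta\le r^{K+1}\sqrt K\,e^{\sqrt K}$, which tends to zero as $K\to\infty$. Lemma 3.2 therefore gives (2.3), and Theorems 1.1 and 1.2 are proved. $\square$

## 4. Centering at the mean

It is remarked in [14] that $Nf(0)$ may be replaced by $E[X_N(f)]$ for the bounded test functions considered there. This too follows from Lemma 2.2. The argument uses Jensen's formula, which was applied to outlying eigenvalues in [11], and the logarithmic potential, as in Girko's method [10].

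**Lemma 4.1.** *Assume* (1.1). *If $f$ is a bounded Borel function, analytic near $|z|\le1$, then $X_N(f)-Nf(0)$ is bounded in $L^p$ for every $p<\infty$. In particular, $E[X_N(f)]-Nf(0)\to0$.*

*Proof.* Choose $R>1$ such that $f$ is analytic near $|z|\le R$, and a smooth compactly supported $\varphi$ equal to $f$ on that disk. Put

$$
r=R^{-1/2},\qquad H=\log\|q\|_r\ge0,\qquad u(z)=\log|q(1/z)|=\sum_j\log|1-\lambda_j/z|.
$$

Then $u\le H$ on $|z|\ge\sqrt R$. By Jensen's formula, the average of $u$ over the circle $|z|=\rho$ is $\sum_j\log^+(|\lambda_j|/\rho)\ge0$.

Taking $\rho=\sqrt R$ shows that at most $2H/\log R$ eigenvalues lie in $|z|>R$. Hence $|X_N(f)-X_N(\varphi)|\le C_1H$.

For $\rho\ge R$, the same two facts bound the circular average of $|u|=2u^+-u$ by $2H$. Since $\Delta\varphi$ vanishes on $|z|\le R$, Green's formula gives

$$
|X_N(\varphi)-N\varphi(0)|=\Big|\frac1{2\pi}\int_{\mathbb C}u\,\Delta\varphi\,d^2z\Big|\le C_2H.
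$$

Here $C_1$ and $C_2$ do not depend on $N$. Lemma 2.2 gives $E[e^H]\le(1-r)^{-1}$, which proves the first assertion. The second follows from Theorem 1.1 by uniform integrability. $\square$

## Appendix

*Proof of Lemma* 2.2. The constant term of $q$ is $1$. For $1\le k\le N$, the expansion in principal minors shows that the coefficient of $w^k$ is

$$
q_k=(-1)^kN^{-k/2}\sum_{S\subset[N],\ |S|=k}\ \sum_{\sigma\in\operatorname{Sym}(S)}\operatorname{sgn}(\sigma)\prod_{i\in S}x_{i,\sigma(i)}.
$$

By (1.1.i) and (1.1.ii), these monomials are orthonormal. Each has mean square one. In the product of one with the conjugate of another, some row either occurs just once or occurs as $x_{ij}\overline{x_{il}}$ with $j\ne l$.

There are $\binom Nk k!\le N^k$ monomials, so $E|q_k|^2\le1$. Hence $E\|q\|_r\le\sum_{k\ge0}r^k=(1-r)^{-1}$. $\square$
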